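# A short proof that the random walk penalised by its range fills a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weight the simple random walk on $\mathbb Z^d$, $d\ge2$, by $e^{-\beta|R|}$, where $R$ is its range. We give a short proof of Bolthausen's conjecture that $R$ is asymptotically a solid Euclidean ball, with polynomial error bounds. The main observation is that the cost of removing a single obstacle, together with a maximum principle, makes the relevant principal eigenfunction Lipschitz. No surgery on paths is needed. We also recover the local time theorem of Berestycki and Cerf, with better exponents.

## 1. Introduction

### Results

Fix $d\ge2$ and $\beta>0$. Let $(S_k)$ be simple random walk on $\mathbb Z^d$, with law $\mathbf P_x$ when started at $x$, and let $\mathbf P=\mathbf P_0$. Put
$$R=\{S_0,\dots,S_{N-1}\},\qquad Z=\mathbf E\,e^{-\beta|R|},\qquad d\widetilde{\mathbf P}=Z^{-1}e^{-\beta|R|}\,d\mathbf P,\qquad n=N^{1/(d+2)} .$$
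The empirical measure and the rescaled local time are
$$p(z)=\frac1N\sum_{k=0}^{N-1}1_{\{S_k=z\}}\quad(z\in\mathbb Z^d),\qquad \ell(y)=n^d\,p(\lfloor ny\rfloor)\quad(y\in\mathbb R^d).$$

Let $\mathcal D(u)=\frac1{2d}\int|\nabla u|^2$, and let $\lambda_0$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in a ball of unit volume. The function
$$\psi(v)=\beta v+\lambda_0v^{-2/d}$$
attains its minimum $\chi$ at a unique $v_*>0$. Let $\rho$ be the radius of a ball of volume $v_*$, and write $B_x=B(x,\rho)$. Let $\phi_x\ge0$ be the $L^2$-normalised principal Dirichlet eigenfunction of $B_x$, extended by zero. Thus $\chi=\beta v_*+\mathcal D(\phi_x)$.

**Theorem 1 (shape of the range).** Let $\kappa=\frac1{25(d+1)}$. For large $N$, with $\widetilde{\mathbf P}$-probability at least $1-e^{-n^\kappa}$, there is $x\in\mathbb R^d$ such that
$$B(nx,\rho n-n^{1-\kappa})\cap\mathbb Z^d\ \subset\ R\ \subset\ B(nx,\rho n+n^{1-\kappa}).$$

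**Theorem 2 (local time).** There are $C_0,c_0>0$ such that, for large $N$ and all $\gamma\in[C_0n^{-1/12},2]$,
$$\mathbf E\Big[e^{-\beta|R|};\ \inf_x\|\ell-\phi_x^2\|_1\ge\gamma\Big]\le\exp\big(-(\chi+c_0\gamma^4)\,n^d\big).$$

**Corollary 3.** Fix $0<\kappa'<\min(\kappa,1/800)$. For large $N$, with $\widetilde{\mathbf P}$-probability at least $1-e^{-n^\kappa}$, every $x$ with $\|\ell-\phi_x^2\|_1\le n^{-1/800}$ satisfies $B(nx,\rho n(1-n^{-\kappa'}))\cap\mathbb Z^d\subset R$.

For $\beta=1$ these contain the three main results of Berestycki and Cerf [BC]. Theorem 1 implies their main conclusion, which is Bolthausen's conjecture. Theorem 2 with $\gamma=n^{-1/800}$ improves their bound $\exp(-\chi n^d-n^{d-1/17})$. Corollary 3 is their filling theorem.

It is immaterial whether $S_N$ is counted in $R$. Counting it adds at most one neighbouring site, multiplies each weight by a factor in $[e^{-\beta},1]$, and changes probabilities by a factor of at most $e^\beta$.

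### Previous work

Donsker and Varadhan [DV] proved that $\log Z\sim-\chi n^d$. Bolthausen [Bo] proved the shape theorem for $d=2$ and conjectured it for $d\ge3$. For Brownian motion, the outer inclusion (confinement) is due to Sznitman [S1] for $d=2$ and to Povel [Po] for $d\ge3$. Both use the method of enlargement of obstacles.

The conjecture was settled independently in [BC] and by Ding, Fukushima, Sun and Xu [DFSX1]. I know of three routes to it.

- The paper [BC] develops a large deviation estimate on the whole lattice and coarse-grains the local time. It fills the ball using hitting estimates for bridges, and then appeals to [Bo] for confinement.
- The paper [DFSX1] takes confinement as an input. It fills the ball by switching paths and obstacles jointly, and it obtains polynomial error bounds.
- The paper [DFSX2] proves both inclusions. It combines the coarse graining of [DX], the obstacle density lemma of [DFSX1], and further path switching.

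There is also a bound on the size of the boundary of $R$ in [DFSX1], and the limit law of the centre is found in [S1, Po]. These are not treated here.

### What is new

The contribution is the proof, together with the exponents in Theorem 2. Theorem 1 is proved in full in Sections 2–5, using no result from the papers above. There are three simplifications.

1. **Filling**, the step that had remained open for $d\ge3$, follows from a Lipschitz bound on an eigenfunction (Lemmas 5 and 6). This replaces the bridge estimates of [BC] and the switching arguments of [DFSX1].
2. **Confinement** follows from one $\ell^2$ estimate on the killed transition operator.
3. **Coarse graining** only records which blocks contain no obstacle at all. Its probabilistic part is the one-line bound (8).

Several ingredients are borrowed. The obstacle representation and the comparison of survival probabilities with eigenvalues are classical [S2]. So is the idea that confinement comes from a large eigenvalue outside the ball [S1, Po]. Faber–Krahn is applied to level sets of lattice functions in [BC, DX]. The effect of obstacle removal on eigenvalues is used, for many obstacles at once, in [DFSX3]. Lemma 6 is modelled on the Lipschitz estimates for discrete free boundary problems in [AS, FS].

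### Tools used without proof

The only non-classical input is the quantitative Faber–Krahn inequality, which [BC] also uses as a black box. For a nonempty bounded open set $\Omega$, let $\alpha(\Omega)=\inf|\Omega\triangle B|/|\Omega|$, where the infimum is over balls $B$ with $|B|=|\Omega|$.

**Theorem (Brasco, De Philippis, Velichkov [BDV]).** There is $\sigma=\sigma(d)>0$ such that, for all $w\in H^1_0(\Omega)$,
$$\mathcal D(w)\ge|\Omega|^{-2/d}\big(\lambda_0+\sigma\alpha(\Omega)^2\big)\|w\|_2^2.\tag{FK}$$

We apply it only to Lipschitz functions on $\mathbb R^d$ that vanish outside $\Omega$.

From its expression in Bessel functions, $\phi_x$ is Lipschitz on $\mathbb R^d$, is smooth on $\overline{B_x}$, and satisfies $\phi_x(y)\ge c(\rho-|y-x|)$.

Let $P$ be the transition operator of the walk. We use the textbook bounds
$$\|P^kg\|_\infty\le Ck^{-d/4}\|g\|_2,\qquad \mathbf P\Big(\max_{j\le k}|S_j|\ge r\Big)\le Ce^{-cr^2/k}.\tag{1}$$
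The first follows from Cauchy–Schwarz and $\|P^k\delta_0\|_2^2=\mathbf P(S_{2k}=0)\le Ck^{-d/2}$.

### Conventions

Positive constants $c,C$ depend only on $d$ and $\beta$, and $N$ is always large. We write $|\cdot|$ for cardinality in $\mathbb Z^d$ and for volume in $\mathbb R^d$. Set
$$\varepsilon=n^{-\kappa},\qquad \eta=n^{-1/3},\qquad m=\lfloor n^{1/(d+1)}\rfloor .$$
A quantity is *negligible* if it is at most $CN^Ce^{-cn^{2\kappa}}$. In particular it is then at most $e^{-n^\kappa}$.

## 2. Obstacles and eigenvalues

For $g\in\ell^2(\mathbb Z^d)$ put $\nabla_ig=g(\cdot+e_i)-g$ and
$$\mathcal E(g)=\langle g,(I-P)g\rangle=\frac1{2d}\sum_{i=1}^d\|\nabla_ig\|_2^2 .$$
For finite $A\subset\mathbb Z^d$, let $P_A=1_AP1_A$ and let $\Lambda_A$ be its operator norm on $\ell^2$. Let $\mathcal S(A)$ be the set of functions $g\ge0$ that vanish off $A$ and have $\|g\|_2=1$. If $A\neq\emptyset$, Perron–Frobenius lets us fix $f_A\in\mathcal S(A)$ with $P_Af_A=\Lambda_Af_A$. Then $\Lambda_A=1-\mathcal E(f_A)$.

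Let $K=[-N,N]^d\cap\mathbb Z^d$. Under $\mathbb P$, let $A$ contain each site of $K$ independently with probability $e^{-\beta}$. The sites outside $A$ are the *obstacles*. Since $\mathbb P(R\subset A)=e^{-\beta|R|}$ for every path from the origin, $\widetilde{\mathbf P}$ is the law of the walk under
$$\mu=\mathbb P\otimes\mathbf P(\,\cdot\mid R\subset A),$$
and the conditioning event has probability $Z$.

Survival probabilities and eigenvalues can be compared in both directions. First,
$$\mathbf P(R\subset A)=\langle\delta_0,P_A^{N-1}1_A\rangle\le|K|^{1/2}\Lambda_A^{N-1}.\tag{2}$$
Second, since $0\le f_A\le1$,
$$\Lambda_A^{N-1}=\langle f_A,P_A^{N-1}f_A\rangle\le\sum_{x\in A}\mathbf P_x(R\subset A).$$
Apply this to $A\cup\{z\}$, and use $\mathbb P(R\subset A\cup\{z\})\le e^{\beta-\beta|R|}$ and the translation invariance of the walk. For every $z\in\mathbb Z^d$ this gives
$$\mathbb E\,\Lambda_A^{N-1}\le\mathbb E\,\Lambda_{A\cup\{z\}}^{N-1}\le e^\beta(|K|+1)\,Z.\tag{3}$$

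We also need the lower bound
$$Z\ge\exp(-\chi n^d-Cn^{d-1}),\tag{4}$$
first proved in [Bo]. To see it, let $g(y)=\phi_0(y/n)$. Riemann sums give $\|g\|_2^2=n^d(1+O(1/n))$ and $\mathcal E(g)=n^{d-2}(\mathcal D(\phi_0)+O(1/n))$. With probability at least $\exp(-\beta v_*n^d-Cn^{d-1})$, the set $A$ contains the support of $g$. In that case $\Lambda_A\ge1-n^{-2}\mathcal D(\phi_0)-Cn^{-3}$. Now (3) yields (4).

### Blocks

Partition $\mathbb Z^d$ into the *blocks* $mz+\{0,\dots,m-1\}^d$, $z\in\mathbb Z^d$. Let $U=U(A)$ be the union of the blocks contained in $A$.

Let $g\in\mathcal S(A)$. A site $y\notin U$ is joined to a zero of $g$ by a path of at most $dm$ steps inside its block. So $g(y)^2$ is at most $dm$ times the sum of the squared increments of $g$ over the edges of that block. Summing over $y$ gives
$$\sum_{y\notin U}g(y)^2\le Cm^{d+1}\mathcal E(g)\le Cn\,\mathcal E(g).\tag{5}$$

Define
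$$J_A(g)=(1-\eta)\beta\,n^{-d}|U|+n^2\mathcal E(g),\qquad M_A=e^{(1-\eta)\beta|U|},\tag{6}$$
so that
$$e^{-N\mathcal E(g)}=M_A\,e^{-n^dJ_A(g)}.\tag{7}$$
The blocks inside $K$ lie in $A$ independently, each with probability $e^{-\beta m^d}$. Since $\eta m^d\ge cn^{1/3}$,
$$\mathbb E\,M_A\le\big(1+e^{-\eta\beta m^d}\big)^{|K|}\le2.\tag{8}$$

## 3. Near-minimisers of $J_A$

This section is deterministic. Rescale by setting
$$\hat g(y)=n^{d/2}g(\lfloor ny\rfloor),\qquad \hat U=\{y\in\mathbb R^d:\lfloor ny\rfloor\in U\}.$$
Then $\|\hat g\|_2=\|g\|_2$ and $|\hat U|=n^{-d}|U|$. Let $X=X(A)$ be a minimiser of $x\mapsto|\hat U\triangle B_x|$. This will be the centre of the ball.

**Lemma 4.** For all $A\subset K$ and $g\in\mathcal S(A)$,
$$J_A(g)\ \ge\ \chi-C\eta+c\min\{1,|\hat U\triangle B_X|^2\}+c\,\|\hat g^2-\phi_X^2\|_1^4 .$$

*Proof.* The last norm is at most $2$, so we may assume $J_A(g)\le\chi+1$. Then $|\hat U|\le C$ and $\mathcal E(g)\le Cn^{-2}$.

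*Step 1: passage to the continuum.* Let $\tilde g(y)=\int_{[0,1]^d}\hat g(y+s/n)\,ds$. This is the multilinear interpolation of the rescaled $g$, so it is Lipschitz with compact support. Its derivative $\partial_i\tilde g$ is an average of translates of $n\widehat{\nabla_ig}$. Also $\|\hat g(\cdot+te_i/n)-\hat g\|_2\le\|\nabla_ig\|_2$ for $0\le t\le1$. Therefore
$$\mathcal D(\tilde g)\le n^2\mathcal E(g),\qquad\|\tilde g-\hat g\|_2\le C/n .$$
Together with (5), this gives $\int_{\hat U^c}\tilde g^2\le C/n=C\eta^3$.

By Markov's inequality, the open set $\Omega=\{\tilde g>\eta\}\cup\operatorname{int}\hat U$ satisfies $|\Omega\triangle\hat U|\le C\eta$. Moreover,
$$\|\tilde g-(\tilde g-\eta)_+\|_2^2\le\eta^2|\hat U|+C\eta^3\le C\eta^2 .$$
Let $u$ be $(\tilde g-\eta)_+$ normalised in $L^2$. Then $u$ vanishes off $\Omega$, $\|u-\hat g\|_2\le C\eta$, and
$$\beta|\Omega|+\mathcal D(u)\le J_A(g)+C\eta=:\chi+\delta.\tag{9}$$
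By (FK) the left side is at least $\chi$. Increasing $C$ by one, we may therefore assume $\eta\le\delta\le2$. It suffices to prove
$$|\hat U\triangle B_X|\le C\sqrt\delta\qquad\text{and}\qquad\|u^2-\phi_X^2\|_1\le C\delta^{1/4},$$
because $\|\hat g^2-u^2\|_1\le2\|\hat g-u\|_2\le C\eta$.

*Step 2: the set.* Let $v=|\Omega|\le C$. By (9) and (FK),
$$\psi(v)+\sigma v^{-2/d}\alpha(\Omega)^2\le\chi+\delta .$$
Since $\psi''\ge c$ on $(0,C]$, we get $|v-v_*|+\alpha(\Omega)\le C\sqrt\delta$. So $|\Omega\triangle B_x|\le C\sqrt\delta$ for some $x$. By the choice of $X$ and the bound $|\Omega\triangle\hat U|\le C\eta$,
$$|\hat U\triangle B_X|+|\Omega\triangle B_X|\le C\sqrt\delta .$$

*Step 3: the function.* Let $\Omega'=\Omega\cup B_X$ and $\lambda'=\lambda_0|\Omega'|^{-2/d}\ge c$. By (FK), the quadratic form
$$Q(w)=\mathcal D(w)-\lambda'\|w\|_2^2$$
is nonnegative on $H^1_0(\Omega')$. Step 2 and (9) give $\lambda'\ge\mathcal D(\phi_X)-C\sqrt\delta$ and $\mathcal D(u)\le\mathcal D(\phi_X)+C\sqrt\delta$. So, for $w=u-\phi_X$, the parallelogram law gives
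$$Q(w_+)+Q(w_-)=Q(w)\le2Q(u)+2Q(\phi_X)\le C\sqrt\delta .$$
One of the disjoint open sets $\{w_+>0\}$ and $\{w_->0\}$ has volume at most $|\Omega'|/2$. For that sign, (FK) gives $Q(w_\pm)\ge(2^{2/d}-1)\lambda'\|w_\pm\|_2^2$, and hence $\|w_\pm\|_2\le C\delta^{1/4}$. Since $\int(u^2-\phi_X^2)=0$,
$$\|u^2-\phi_X^2\|_1=2\int w_\pm\,(u+\phi_X)\le4\|w_\pm\|_2\le C\delta^{1/4}.\qquad\square$$

## 4. The eigenfunction is Lipschitz

Put $a=\varepsilon^{-1}N^{-1/2}$. Call $A\subset K$ *good* if it is nonempty and

- **(G1)** $J_A(f_A)\le\chi+\eta$;
- **(G2)** $Pf_A(z)\le a$ for every $z\in\mathbb Z^d\setminus A$.

Condition (G1) implies
$$1-\Lambda_A=\mathcal E(f_A)\le Cn^{-2}.\tag{10}$$

**Lemma 5.** The probability $\mu(A\text{ is not good})$ is negligible.

*Proof.* By (2), it suffices to show that $Z^{-1}\mathbb E[\Lambda_A^{N-1};A\text{ not good}]$ is negligible. The empty set contributes nothing. Write $f=f_A$.

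If (G1) fails, then (7) gives
$$\Lambda_A^{N-1}\le e^{1-N\mathcal E(f)}\le e\,M_A\,e^{-(\chi+\eta)n^d}.$$
By (8) and (4), this case contributes at most $2e\exp(Cn^{d-1}-n^{d-1/3})$.

Suppose (G2) fails at $z$, so that $z\notin A$ and $b:=Pf(z)\in(a,1]$. Remove the obstacle at $z$. The Rayleigh quotient of $f+b\delta_z$ shows that
$$\Lambda_{A\cup\{z\}}\ge\frac{\Lambda_A+2b^2}{1+b^2}\ge\Lambda_A\Big(1+\frac{a^2}2\Big).$$
Since $Na^2=n^{2\kappa}$, it follows that $\Lambda_A^{N-1}\le e^{-n^{2\kappa}/4}\Lambda_{A\cup\{z\}}^{N-1}$. By (3), each $z$ contributes at most $CN^de^{-n^{2\kappa}/4}$. Only the $O(N^d)$ sites having a neighbour in $K$ can violate (G2). $\square$

**Lemma 6.** If $A$ is good, then $\|\nabla_if_A\|_\infty\le Ca$ for every $i$.

*Proof.* Write $f=f_A$, $\Lambda=\Lambda_A$ and $G=|\nabla_if|$. The function $f$ vanishes at every obstacle, and by (G2) it is at most $2da$ at every neighbour of an obstacle. So $G(y)\le2da$ unless both $y$ and $y+e_i$ lie in $A$. If both do, subtracting the equations $\Lambda f=Pf$ at these two sites gives $\Lambda G(y)\le PG(y)$.

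It follows that $H=\max(G,2da)$ satisfies
$$\Lambda H\le PH\quad\text{on all of }\mathbb Z^d .$$
Iterate this $k=\lceil n^2\rceil$ times and use (1):
$$\Lambda^kG\le P^kH\le2da+P^kG\le2da+Cn^{-d/2}\|G\|_2 .$$
By (10), $\Lambda^k\ge c$ and $\|G\|_2\le C/n$. Finally, $n^{-d/2-1}=N^{-1/2}\le a$. $\square$

## 5. Proof of Theorem 1

We show that, outside an event of negligible $\mu$-probability, both inclusions hold with $x=X(A)$.

### The inner inclusion

**Claim.** If $A\setminus\{z\}$ is good, then $|z/n-X(A)|\ge\rho-\varepsilon$.

To prove this, let $f=f_{A\setminus\{z\}}$, which belongs to $\mathcal S(A)$. The sets $U(A)$ and $U(A\setminus\{z\})$ differ by at most one block, so
$$J_A(f)\le\chi+\eta+\beta(m/n)^d\le\chi+2\eta .$$
Lemma 4 gives
$$\|\hat f^2-\phi_X^2\|_1\le Cn^{-1/12}.\tag{11}$$
On the other hand $f(z)=0$, so Lemma 6 gives
$$\hat f(y)\le C\varepsilon^{-1}\big(|y-z/n|+1/n\big).$$
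Suppose that $|z/n-X|<\rho-\varepsilon$. If $c_1$ is a small constant, then on $B(z/n,c_1\varepsilon^2)$ we have $\phi_X\ge c\varepsilon$ and $\hat f\le\phi_X/2$. Hence
$$\|\hat f^2-\phi_X^2\|_1\ge c\,\varepsilon^{2d+2}=c\,n^{-2/25}.$$
This contradicts (11) because $2/25<1/12$, and the claim follows.

Under $\mu$, condition on the walk and on $A\setminus\{z\}$. If $z\notin R$, then $z$ is an obstacle with conditional probability at least $1-e^{-\beta}$. Therefore
$$(1-e^{-\beta})\,\mu\big(z\notin R,\ A\setminus\{z\}\text{ not good}\big)\le\mu(A\text{ not good}).$$
Sum over $z\in K$ and use Lemma 5, noting that $A\setminus\{z\}=A$ for $z\notin K$. Outside an event of negligible probability, $A\setminus\{z\}$ is good for every $z\notin R$. The claim then gives the inner inclusion.

### The outer inclusion

Fix a good $A$. Put
$$\mathsf B=\{y\in\mathbb Z^d:|y-nX|\le\rho n+\sqrt d\},\qquad W=U\setminus\mathsf B .$$
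By (G1) and Lemma 4, $|W|\le n^d|\hat U\setminus B_X|\le Cn^{d-1/6}$. We first show that the walk is killed quickly outside $\mathsf B$:
$$\Lambda_{A\setminus\mathsf B}\le1-c\,n^{-2+1/(3d)}.\tag{12}$$

Let $g\in\mathcal S(A\setminus\mathsf B)$ and $k=\lceil C_1n^{2-1/(3d)}\rceil\ge n$. If the constant $C_1$ is large, then (1) gives
$$\|1_WP^kg\|_2\le C|W|^{1/2}k^{-d/4}\le\tfrac12 .$$
Since $(1-s^k)^2\le2k(1-s)$ on $[-1,1]$, the spectral theorem gives $\|g-P^kg\|_2^2\le2k\,\mathcal E(g)$. Together with (5), we obtain
$$1\le\|1_{U^c}\,g\|_2+\|g-P^kg\|_2+\|1_WP^kg\|_2\le C\sqrt{k\,\mathcal E(g)}+\tfrac12 .$$
So $\mathcal E(g)\ge c/k$, which proves (12).

Now let $y\in A$ satisfy $|y-nX|\ge(\rho+\varepsilon)n$, and put $\tau=\lceil\varepsilon^4n^2\rceil$. Split the $\tau$-step paths from $y$ according to whether they visit $\mathsf B$. For those that do, bound the $\ell^2$ norm by the $\ell^1$ norm. By (12), (1) and $6\kappa\le1/(3d)$,
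$$\|P_A^\tau\delta_y\|_2\le\Lambda_{A\setminus\mathsf B}^\tau+\mathbf P_y(S\text{ visits }\mathsf B\text{ by time }\tau)\le Ce^{-cn^{2\kappa}} .$$
By (10) we have $\Lambda_A^{-\tau}\le C$. Hence $\|P_A^j\delta_y\|_2\le Ce^{-cn^{2\kappa}}\Lambda_A^j$ for all $j\ge\tau$.

For $0\le j\le N-1$, one of $j$ and $N-1-j$ is at least $\tau$. The Markov property and the symmetry of $P_A$ therefore give
$$\mathbf P(R\subset A,\ S_j=y)=\langle\delta_0,P_A^j\delta_y\rangle\,\langle P_A^{N-1-j}\delta_y,1_A\rangle\le C|K|^{1/2}e^{-cn^{2\kappa}}\Lambda_A^{N-1}.$$
Sum over $j$ and $y$, average over good $A$, and apply (3). This shows that
$$\mu\big(A\text{ good},\ R\not\subset B(nX,(\rho+\varepsilon)n)\big)$$
is negligible. With Lemma 5, this completes the proof of Theorem 1. $\blacksquare$

## 6. The local time

This section is not needed for Theorem 1. We start with the standard Feynman–Kac bound. For nonempty $A\subset K$ and $V:\mathbb Z^d\to[-1,1]$,
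$$\mathbf P\big(R\subset A,\ \langle V,p\rangle\ge t\big)\le C|K|^{1/2}\,e^{-Nt}\sup_{g\in\mathcal S(A)}e^{N(\langle V,g^2\rangle-\mathcal E(g))}.\tag{13}$$
Indeed, let $T=e^{V/2}P_Ae^{V/2}$. Then
$$\mathbf E\big[e^{N\langle V,p\rangle};R\subset A\big]=\langle e^{V/2}\delta_0,T^{N-1}e^{V/2}1_A\rangle\le e\,|K|^{1/2}\|T\|^{N-1}.$$
Write a Perron–Frobenius eigenvector of $T$ as $e^{-V/2}g$ with $g\in\mathcal S(A)$. By Jensen's inequality,
$$\|T\|=\frac{1-\mathcal E(g)}{\langle e^{-V},g^2\rangle}\le e^{\langle V,g^2\rangle-\mathcal E(g)} .$$
The last exponent is at least $-2$, so replacing $N-1$ by $N$ costs only a constant factor. Markov's inequality now gives (13).

### Proof of Theorem 2

We prove the stronger statement
$$\mathbb P\otimes\mathbf P\big(R\subset A,\ \|\ell-\phi_{X(A)}^2\|_1\ge\gamma\big)\le e^{-(\chi+c_0\gamma^4)n^d}.\tag{14}$$

Fix a nonempty $A$. Let $q(z)$ be the integral of $\phi_X^2$ over the cell $(z+[0,1)^d)/n$. Let $\Gamma$ be the union of the blocks that meet the support of $q$, so that $|\Gamma|\le Cn^d$. For a function $h$ on $\mathbb Z^d$, let $\bar h$ be obtained by averaging $h$ over each block.

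Since $\phi_X^2$ is Lipschitz, we have $\|\ell-\phi_X^2\|_1\le\|p-q\|_1+C/n$ and $\|q-\bar q\|_1\le Cm/n$. Since $p$ and $q$ are probability measures, $\|p-q\|_1=2\sum_\Gamma(q-p)_+$. Therefore
$$\|\ell-\phi_X^2\|_1\le2\sum_\Gamma(\bar q-\bar p)_++2\sum_\Gamma(\bar p-p)_++Cm/n .$$
So $\|\ell-\phi_X^2\|_1\ge\gamma$ implies one of the following events.

- **(a)** $\langle1_F,q-p\rangle\ge\gamma/5$ for some union of blocks $F\subset\Gamma$.
- **(b)** $\langle\overline{1_F}-1_F,p\rangle\ge\gamma/5$ for some subset $F\subset\Gamma$.

*Event (a).* Take $V=\theta n^{-2}(\langle1_F,q\rangle-1_F)$, where $\theta=c_2\gamma^3$ and $c_2$ is a small constant. For $g\in\mathcal S(A)$ put $r=\|\hat g^2-\phi_X^2\|_1$. Then $N\langle V,g^2\rangle=\theta n^d\langle1_F,q-g^2\rangle\le\theta n^dr$. By (7) and Lemma 4,
$$e^{N(\langle V,g^2\rangle-\mathcal E(g))}\le M_A\,e^{n^d(\theta r-cr^4-\chi+C\eta)}\le M_A\,e^{n^d(C\theta^{4/3}-\chi+C\eta)} .$$
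For $c_2$ small, $C\theta^{4/3}-\theta\gamma/5\le-c\gamma^4$. There are at most $2^{C(n/m)^d}\le e^{C\eta n^d}$ choices of $F$. So (13), with $t=\theta n^{-2}\gamma/5$, gives
$$\mathbf P\big(R\subset A,\ \text{(a)}\big)\le M_A\,e^{-n^d(\chi+c\gamma^4-C\eta)} .$$

*Event (b).* Take $V=(\overline{1_F}-1_F)/(mn)$. For $g\in\mathcal S(A)$,
$$\|g^2-\overline{g^2}\|_1\le m^{-d}\sum_{|w|_\infty<m}\|g^2(\cdot+w)-g^2\|_1\le Cm\sum_i\|\nabla_i(g^2)\|_1\le Cm\sqrt{\mathcal E(g)},$$
where the last step is Cauchy–Schwarz. Hence
$$\langle V,g^2\rangle-\mathcal E(g)\le Cn^{-1}\sqrt{\mathcal E(g)}-\mathcal E(g)\le Cn^{-2}.$$
There are at most $2^{Cn^d}$ choices of $F$, and $\gamma n/m\ge C_0n^{7/12}$. So (13), with $t=\gamma/(5mn)$, gives
$$\mathbf P\big(R\subset A,\ \text{(b)}\big)\le\exp\Big(Cn^d-\frac{\gamma n^{d+1}}{5m}\Big)\le\exp\big(-n^{d+1/2}\big).$$

Add the two bounds and average over $A$ using (8). Since $\gamma^4\ge C_0^4\eta$, we obtain (14) when $C_0$ is large. $\blacksquare$

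### Proof of Corollary 3

By (14), (4) and Section 5, outside an event of negligible $\mu$-probability we have both
$$\|\ell-\phi_X^2\|_1\le n^{-1/800}\qquad\text{and}\qquad B(nX,\rho n-n^{1-\kappa})\cap\mathbb Z^d\subset R .$$
Suppose also that $\|\ell-\phi_x^2\|_1\le n^{-1/800}$. Then $\|\phi_X^2-\phi_x^2\|_1\le2n^{-1/800}<2$, so the balls $B_x$ and $B_X$ intersect. By radial symmetry,
$$|X-x|=\Big|\int(y-x)\big(\phi_X^2(y)-\phi_x^2(y)\big)\,dy\Big|\le3\rho\cdot2n^{-1/800}.$$
Hence $B(nx,\rho n(1-n^{-\kappa'}))\subset B(nX,\rho n-n^{1-\kappa})$ for large $N$. $\blacksquare$
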